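# On Difference Equations with Elliptic Coefficients and Nekrasov Functions of Circular Quivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Riemann problem for rank $N$ difference systems on an elliptic curve in terms of self-dual 5d Nekrasov functions of circular quivers. The Fourier transform of these functions converges and factors into a tau function and $N$ theta functions. It gives the isomonodromic deformations of the system, including those which change the period. For the quiver with one node, we obtain explicit formulas for the monodromy map of the Ruijsenaars Lax matrix. This map is inverted by exchanging the two nomes, and it satisfies matrix analogs of both three-term relations of the elliptic gamma function.

## 1 Introduction

Gamayun, Iorgov and Lisovyy [9] found that the tau function of the sixth Painlevé equation is a Fourier series of $c=1$ conformal blocks, or equivalently of 4d Nekrasov functions. This was explained by the monodromy of a degenerate field in [11], and proved by means of Cauchy determinants in [10]. The formula was extended to Fuchsian systems on a torus in [4, 5] and proved there in [6]. On a torus the gauge theory is a circular quiver, and the Fourier series is the product of the tau function and $N$ theta functions.

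For $q$-difference systems with rational coefficients, the 4d functions are replaced by 5d ones [3, 12]. Nagoya [16] treated arbitrary rank by linear quivers, assuming convergence of the series. Recent work on $q$-Painlevé VI includes a Fredholm determinant [7] and blowup relations [21]. Bilinear relations of discrete Painlevé systems are studied from gauge theory in [13].

The remaining case is that of difference systems on a torus. Krichever [14] developed their analytic theory by singular integral equations, and found isomonodromic transformations which change the period of the curve. Systems with an additional symmetry were studied in [19]. On the gauge theory side one expects 5d circular quivers, whose autonomous integrable systems are of Ruijsenaars type [1, 20]. To our knowledge, a solution of the Riemann problem by Nekrasov functions has been missing in this case for every $N\ge2$, even for one node.

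In this paper, we give such a solution for any rank and any number of nodes, and we prove convergence (Theorems 3.2 and 3.5). For one node, that is, for the 5d $\mathcal N=1^*$ theory, the positions of the Ruijsenaars particles are the zeros of the Fourier series, and their momenta are given by a Wilson loop (Theorem 3.6). We then derive an inversion formula and two three-term relations (Corollary 3.7, Theorems 3.8 and 3.9). The first three-term relation solves the period-changing deformation. The second is a modular transformation law.

Our method rests on the idea of [12, 16]. Every coefficient of a degenerate block is contiguous to a $q$-hypergeometric series, so all coefficients share one connection matrix, and their Fourier transform has this matrix as its monodromy. We prove the form of this statement that we need, using the Maya diagrams of [18] and Cauchy determinants as in [10]. On a circular quiver the degenerate field returns to its starting point with an error term. This term is proportional to the Fourier series itself, and so the solutions are found at its zeros. The differential counterpart of this mechanism appears in [4, 5].

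Section 2 contains the connection formula and the proof of convergence. In Section 3, we solve the Riemann problem, derive the Lax form, and study transformations of the periods.

**Notation.** Let $0<|p|,|q|<1$. We put
$$(x;q)_\infty=\prod_{i\ge0}(1-xq^i),\qquad (x;q,q)_\infty=\prod_{i,j\ge0}(1-xq^{i+j}),\qquad \theta_q(x)=(x;q)_\infty(q/x;q)_\infty,$$
$$\kappa_q(x,y)=\frac{(q;q)_\infty^2\,\theta_q(xy)}{\theta_q(x)\theta_q(y)}=\sum_{n\in\mathbb Z}\frac{x^n}{1-yq^n},$$
where the series is valid for $|q|<|x|<1$. We have $\kappa_q(qx,y)=y^{-1}\kappa_q(x,y)$. For $y\notin q^{\mathbb Z}$, any meromorphic function on $\mathbb C^\times$ with this multiplier, whose poles are simple and lie in $q^{\mathbb Z}$, is a constant multiple of $\kappa_q(x,y)$.

Elements of $(\mathbb C^\times)^N$ are identified with diagonal matrices, and $e_1,\dots,e_N$ are the unit row vectors. A matrix function is *regular* on a set if it is holomorphic and invertible near that set. We write $[x^n]f$ for a Laurent coefficient.

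For a partition $\lambda$ and a box $\square=(l,h)$, let $a_\lambda(\square)=\lambda_l-h$ and $\ell_\lambda(\square)=\lambda'_h-l$. The Nekrasov factor is
$$N_{\lambda,\nu}(y)=\prod_{\square\in\lambda}\big(1-yq^{\ell_\lambda(\square)+a_\nu(\square)+1}\big)\prod_{\square\in\nu}\big(1-yq^{-\ell_\nu(\square)-a_\lambda(\square)-1}\big).$$
It is denoted by $N_{\nu,\lambda}(y)$ in [16].

## 2 Contiguity on a circular quiver

### 2.1 Nekrasov functions

Fix $N,r\ge1$ and $\mu\in\mathbb C^\times$. For $k\in\mathbb Z$, take $u_k,\alpha_k,\beta_k\in(\mathbb C^\times)^N$ and $w_k\in\mathbb C^\times$ such that
$$u_{k+r}=\mu u_k,\qquad \alpha_{k+r}=\alpha_k,\qquad \beta_{k+r}=\beta_k,\qquad w_{k+r}=pw_k .$$
Put $t_k=\prod_i u_{k,i}/u_{k-1,i}$ and $z_k=t_kw_k$. We assume that
$$u_{k,i}/u_{k,j}\notin q^{\mathbb Z}\quad(i\ne j),\qquad u_{k-1,i}/u_{k,j}\notin q^{\mathbb Z}\quad(\text{all } i,j),\tag{2.1}$$
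and that there are radii $R_k>0$ with
$$R_k>R_{k+1},\qquad R_{k+r}=|p|R_k,\qquad R_k<|w_k|,|z_k|<R_k/|q|.\tag{2.2}$$

The connection matrices are the elliptic Cauchy matrices
$$G_k(x)_{ij}=\alpha_{k,i}\,\beta_{k,j}\,\kappa_q\big(x/w_k,\ u_{k-1,i}/u_{k,j}\big).\tag{2.3}$$
The residue of $G_k$ at $w_k$ has rank one, and
$$G_k(qx)=u_{k-1}^{-1}G_k(x)u_k,\qquad G_{k+r}(px)=G_k(x),\qquad \det G_k(x)=c_k\frac{\theta_q(x/z_k)}{\theta_q(x/w_k)}.\tag{2.4}$$
The last equality is Frobenius' determinant formula, and $c_k\neq0$ by (2.1). Thus $G_k$ is regular on $|x|=R_k$, and $\det G_k$ has winding number zero there.

We define the instanton parameters and the Fourier parameters by
$$\mathfrak q_k=\frac{z_{k+1}}{w_k},\qquad s_{k,i}=\beta_{k,i}\,\alpha_{k+1,i}\,\frac{(q;q)_\infty^2\prod_{j\ne i}\theta_q(u_{k,i}/u_{k,j})}{\prod_j\theta_q(u_{k,i}/u_{k+1,j})}.$$

**Definition 2.1.** The one-loop factor and the instanton series of the circular quiver are
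$$C(u)=\prod_{k=1}^r\prod_{i,j=1}^N\frac{(qu_{k,i}/u_{k+1,j};q,q)_\infty}{(qu_{k,i}/u_{k,j};q,q)_\infty},\qquad
Z(u)=\sum_{\lambda}\prod_{k=1}^r\mathfrak q_k^{\sum_i|\lambda_{k,i}|}\prod_{i,j=1}^N\frac{N_{\lambda_{k,i},\lambda_{k+1,j}}(u_{k,i}/u_{k+1,j})}{N_{\lambda_{k,i},\lambda_{k,j}}(u_{k,i}/u_{k,j})},$$
where the $\lambda_{k,i}=\lambda_{k+r,i}$ run over all partitions. Their Fourier transform is
$$\mathcal Z(\xi)=\sum_{c\in\mathbb Z}(-\xi)^c\mu^{-c(c-1)/2}\sum_{n}\ \prod_{k=1}^r\prod_{i=1}^N s_{k,i}^{n_{k,i}}\,\mathfrak q_k^{n_{k,i}(n_{k,i}-1)/2}\ \frac{C(uq^{-n})}{C(u)}\,Z(uq^{-n}).\tag{2.5}$$
The inner sum is over integers $n_{k,i}=n_{k+r,i}$ with $\sum_i n_{k,i}=c$ for every $k$.

Convergence is proved in Proposition 2.4. Since $\prod_{k=1}^r\mathfrak q_k=p\mu^N$, increasing all $n_{k,i}$ by one gives
$$\mathcal Z(\xi)=K(-\xi)^N\mathcal Z(p\xi),\qquad K=\mu^{-N(N-1)/2}\prod_{k=1}^r\prod_{i=1}^Ns_{k,i}.\tag{2.6}$$
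Hence $\mathcal Z$ either vanishes identically or has $N$ zeros modulo $p^{\mathbb Z}$, counted with multiplicity.

### 2.2 Connection formula

A *site* is a pair $(i,n)\in\{1,\dots,N\}\times\mathbb Z$, and $n$ is its level. We order the sites by decreasing level, and then by $i$. A *Maya diagram* $S$ is obtained from the vacuum $S_\varnothing=\{n<0\}$ by adding finitely many sites (particles) and deleting finitely many sites (holes). Put
$$c(S)=\#\text{particles}-\#\text{holes},\qquad d(S)=\#\text{particles}+\#\text{holes},\qquad E(S)=\sum_{\text{particles}}n-\sum_{\text{holes}}n.$$
The levels of $S$ with first index $i$ can be written as $n_i+\lambda_{i,l}-l$, $l\ge1$, for a unique integer $n_i$ and partition $\lambda_i$. Then $c(S)=\sum_in_i$ and $E(S)=\sum_i\big(n_i(n_i-1)/2+|\lambda_i|\big)$.

Let $\psi_a$ and $\psi_a^*$ be the usual fermions which add and delete the site $a$ in the semi-infinite wedge $|S\rangle$. They satisfy $\psi_a\psi_b^*+\psi_b^*\psi_a=\delta_{ab}$, and all other anticommutators vanish.

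For the moment, fix $k$, omit it from the notation, and write $u=u_{k-1}$, $v=u_k$. We identify a row site $(i,n)$ with the number $a=u_iq^{-n}$, and a column site $(j,m)$ with $b=v_jq^{-m}$. Right multiplication by $G(x)$ on Laurent series on $|x|=R$ then has the Cauchy matrix
$$G_{ab}=[x^{m-n}]G(x)_{ij}=\frac{\alpha_i\beta_j\,w^{n-m}}{1-a/b}.$$
Let $S^M=S\cap\{n\ge-M\}$. If $c(S)=c(S')$ and all holes have level at least $-M$, put
$$V^M(S,S')=\frac{\det(G_{ab})_{a\in S^M,\ b\in S'^M}}{\det(G_{ab})_{a,b\in S_\varnothing^M}} .$$
If $c(S)\ne c(S')$, put $V^M(S,S')=0$.

**Lemma 2.2.** *The limit $V(S,S')=\lim_{M\to\infty}V^M(S,S')$ exists. There is a constant $C_0$, independent of $M,S,S'$ and locally uniform in the parameters, such that*
$$|V^M(S,S')|\le C_0^{\,d(S)+d(S')}R^{E(S)-E(S')}.\tag{2.7}$$

*Proof.* Let $\mathsf P,\mathsf H$ be the particles and holes of $S$, and let $\mathsf P',\mathsf H'$ be those of $S'$. Put
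$$\varphi_M(\zeta)=\prod_{l=1}^M\prod_{i=1}^N\frac{1-v_iq^l/\zeta}{1-u_iq^l/\zeta}.$$
Write $\varphi^\flat_M(e)$ for the leading Laurent coefficient of $\varphi_M$ at $e$. This is the value on $\mathsf P\cup\mathsf P'$, the residue on $\mathsf H$, and the derivative on $\mathsf H'$. Let $A_a=\alpha_iw^n$ and $B_b=\beta_jw^{-m}b$, so that $G_{ab}=A_aB_b/(b-a)$. Applying Cauchy's determinant formula to the numerator and the denominator of $V^M$, we obtain
$$V^M=\pm\prod_{a\in\mathsf P}\frac{A_a}{\varphi_M^\flat(a)}\prod_{b\in\mathsf H'}\frac1{B_b\,\varphi_M^\flat(b)}\prod_{a\in\mathsf H}\frac{\varphi_M^\flat(a)}{A_a}\prod_{b\in\mathsf P'}B_b\,\varphi_M^\flat(b)\cdot\det\Big(\frac1{f-e}\Big)_{e\in\mathsf P\cup\mathsf H',\ f\in\mathsf H\cup\mathsf P'},\tag{2.8}$$
with a sign independent of $M$. As $\varphi_M$ converges, so does $V^M$.

We write $\asymp$ for equality of absolute values up to factors bounded above and below. By (2.1), uniformly in $M$ and in the site,
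$$\varphi^\flat_M\asymp1\ \text{ on }\mathsf P\cup\mathsf P',\qquad \varphi_M^\flat(a)\asymp a\,t^{-n}\ \text{ on }\mathsf H,\qquad \varphi^\flat_M(b)\asymp t^{-m}/b\ \text{ on }\mathsf H'.$$
Indeed, each $l$ with $|q^l|>|\zeta|$ contributes a factor $t$, up to a convergent product.

Let $\eta(n)=|w|^n$ for $n\ge0$ and $\eta(n)=|z|^n$ for $n<0$, and let $n_e$ be the level of $e$. Absorb the products in (2.8) into the rows and columns of the determinant. The entry $(e,f)$ is then bounded by a constant times
$$\frac{\eta(n_e)}{\eta(n_f)}\frac{|f|}{|f-e|}\le \text{const}\cdot\frac{\eta(n_e)}{\eta(n_f)}\min\big(1,|q|^{n_e-n_f}\big)\le\text{const}\cdot R^{n_e-n_f}\delta^{|n_e-n_f|}.$$
Here $\delta<1$, because $R<\eta(n+1)/\eta(n)<R/|q|$ by (2.2). The factors $R^{n_e-n_f}$ contribute $R^{E(S)-E(S')}$ to the determinant. After they are removed, the rows have bounded $\ell^2$ norms. Hadamard's inequality gives (2.7). $\square$

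Define $\mathcal V$ by $\langle S'|\mathcal V|S\rangle=V(S,S')$.

**Theorem 2.3.** *For every column site $b$, we have*
$$\psi_b^*\,\mathcal V=\sum_aG_{ab}\,\mathcal V\,\psi_a^*,\tag{2.9}$$
*and the sum converges absolutely in each matrix element.*

*Proof.* Take the matrix element from $S$ to $S'$, where $c(S)=c(S')+1$. With $V^M$ in place of $V$, the identity is the Laplace expansion along the column $b$, and $a$ runs over $S^M$. As the level $n$ of $a$ tends to $-\infty$, we have $G_{ab}=O(|w|^n)$. By (2.7), $V^M(S\setminus a,S')=O(R^{-n})$ uniformly in $M$. Since $R<|w|$, dominated convergence applies. $\square$

This is the form in which we use the idea of [16]. The Laplace expansion above is the partial fraction expansion of $\prod_{b\in S'^M}(\zeta-b)/\prod_{a\in S^M}(\zeta-a)$. This function is $\varphi_M$ times a rational function independent of $M$. In the limit, the generating series of its values and residues are therefore contiguous to ${}_N\phi_{N-1}$, and their connection matrix $G$ does not depend on $S$ or $S'$.

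We now restore the index $k$, and put $\mathcal D|S\rangle=(-\xi)^{c(S)}p^{E(S)}|S\rangle$. Traces and products of operators are understood as sums over Maya diagrams.

**Proposition 2.4.** *We have $\mathcal Z(\xi)=\operatorname{Tr}(\mathcal V_r\cdots\mathcal V_1\mathcal D)$ term by term. The series converges absolutely, and locally uniformly in $\xi\in\mathbb C^\times$ and in the parameters.*

*Proof.* The trace is the sum of $(-\xi)^cp^{E(S_r)}\prod_kV_k(S_{k-1},S_k)$ over diagrams $S_1,\dots,S_r$ of a common charge $c$, where $S_0=S_r$. By (2.7) and $|c|\le d$, it is majorized by a product of $r$ sums
$$\sum_SC_1^{\,d(S)}\rho^{E(S)}=\prod_{n\ge0}(1+C_1\rho^n)^N(1+C_1\rho^{n+1})^N,\qquad \rho=R_{k+1}/R_k<1.\tag{2.10}$$

It remains to identify the terms. Let $L=NM+c$, and identify the site $(i,n)$ of $S_k$ with $u_{k,i}q^{-n}$. By Cauchy's formula, the product of the $r$ numerators of the $V_k^M$, multiplied by $\prod_{(i,n)\in S_r^M}p^n$, equals
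$$\mu^{-L(L-1)/2}\prod_{k=1}^r\Bigg[\prod_{(i,n)\in S_k^M}\alpha_{k+1,i}\beta_{k,i}\Big(\frac{w_{k+1}}{w_k}\Big)^n\cdot\frac{\prod_{a\ne a'\in S_k^M}(1-a/a')}{\prod_{a\in S_k^M,\ b\in S_{k+1}^M}(1-a/b)}\Bigg].\tag{2.11}$$
The power of $\mu$ comes from $u_0=u_r/\mu$. We must divide (2.11) by its value at the vacuum and let $M\to\infty$.

Consider the part of a double product in (2.11) which belongs to one pair of first indices. Let $(n,\lambda)$ and $(n',\nu)$ be their charges and partitions, and let $y$ be the ratio of the two components of $u$. With $\tilde y=yq^{n'-n}$, $L_1=M+n$ and $L_2=M+n'$, this part is
$$\Pi=\prod_{l=1}^{L_1}\prod_{l'=1}^{L_2}\big(1-\tilde y\,q^{\,l-\lambda_l-l'+\nu_{l'}}\big).$$
Put $\chi_\lambda=\sum_{(l,h)\in\lambda}q^{l-h}$ and $\bar\chi_\nu=\sum_{(l,h)\in\nu}q^{h-l}$. Summing geometric series, we get
$$\sum_{l,l'}q^{\,l-\lambda_l-l'+\nu_{l'}}=\frac{q^{1-L_2}+q^{1+L_1}-q-q^{1+L_1-L_2}}{(1-q)^2}+q^{-L_2}\chi_\lambda+q^{L_1}\bar\chi_\nu-\big[\chi_\lambda+\bar\chi_\nu-(1-q)(1-q^{-1})\chi_\lambda\bar\chi_\nu\big].$$
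The bracket is the sum of the powers of $q$ occurring in $N_{\lambda,\nu}$; see [17, Theorem 2.11]. Consequently,
$$\Pi=\frac{(yq^{1-M-n};q,q)_\infty\,(yq^{1+M+n'};q,q)_\infty}{(q\tilde y;q,q)_\infty\,(qy;q,q)_\infty\,N_{\lambda,\nu}(\tilde y)}\prod_{(l,h)\in\lambda}(1-yq^{l-h-M-n})\prod_{(l,h)\in\nu}(1-yq^{h-l+M+n'}).$$
Using $\theta_q(yq^{-m})=(-y)^mq^{-m(m+1)/2}\theta_q(y)$, we find, as $M\to\infty$,
$$\frac{\Pi}{\Pi_{\rm vac}}\sim\gamma\;y^{Mn+n(n-1)/2+|\lambda|}\;\theta_q(y)^n\,\frac{(qy;q,q)_\infty}{(q\tilde y;q,q)_\infty\,N_{\lambda,\nu}(\tilde y)},$$
where $\gamma$ depends only on $q,M,n,\lambda$. For the diagonal pairs in the numerator of (2.11), we omit the factors $1-y$ and let $y\to1$. This replaces $\theta_q(y)$ by $(q;q)_\infty^2$.

For each $(k,i)$ there are $N$ such parts in the numerator and $N$ in the denominator. So the factors $\gamma$ cancel, and the powers of $y$ combine to $t_{k+1}^{Mn+n(n-1)/2+|\lambda|}$. The factor $\prod_kt_{k+1}^{Mc}=\mu^{NMc}$, together with the power of $\mu$ in (2.11), leaves $\mu^{-c(c-1)/2}$. The remaining factors form the term of (2.5). $\square$

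## 3 Fundamental solutions

### 3.1 Riemann problem

Let $\mathcal A_k=\{R_{k+1}\le|x|\le R_k\}$. The *Riemann problem* asks for $X\in(\mathbb C^\times)^N$, with $X_i/X_j\notin p^{\mathbb Z}$ for $i\ne j$, and for matrices $Y_k$ regular on $\mathcal A_k$, such that
$$Y_k(x)=Y_{k-1}(x)G_k(x)\quad\text{on }|x|=R_k,\qquad Y_{k+r}(px)=XY_k(x).\tag{3.1}$$

Let $\mathcal H(\xi)$ be the space of sequences of row vectors $y_k$, holomorphic near $\mathcal A_k$, with $y_k=y_{k-1}G_k$ and $\xi y_{k+r}(px)=y_k(x)$. It is the space of sections of a vector bundle $\mathcal E_\xi$ on $\mathbb C^\times/p^{\mathbb Z}$ (compare [2]). These bundles have degree zero by (2.4), and they are the twists of $\mathcal E=\mathcal E_1$ by line bundles of degree zero.

For a site $a=(i,n)$ and $0\le k\le r$, we define the degenerate series
$$\Psi_k^a(x;\xi)=\sum_{b=(j,m)}\operatorname{Tr}\big(\psi_a\mathcal V_r\cdots\mathcal V_{k+1}\,\psi_b^*\,\mathcal V_k\cdots\mathcal V_1\mathcal D\big)\,x^me_j.\tag{3.2}$$
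Its terms are explicit products by (2.8).

The operator $\psi_b^*$ lowers $E$ by $m$. By (2.7) and (2.10), the trace in (3.2), even with all terms replaced by their absolute values, is both $O(R_k^{-m})$ and $O(R_{k+1}^{-m})$. Condition (2.2) is preserved when all radii are multiplied by $1\pm\varepsilon$. Hence (3.2) converges absolutely near $\mathcal A_k$. The same holds if any fixed monomials in the fermions are inserted.

These bounds allow us to apply (2.9) inside the trace. We also have $\psi_b^*\mathcal D=-\xi p^m\mathcal D\psi_b^*$, and we may move $\psi_b^*$ cyclically and anticommute it with $\psi_a$. We obtain
$$\Psi_k^a=\Psi_{k-1}^aG_k\quad(1\le k\le r),\qquad \Psi_0^a(x)=\xi\,\Psi_r^a(px)-\xi\,\mathcal Z(\xi)\,(px)^ne_i.\tag{3.3}$$

**Proposition 3.1.** *We have $\mathcal H(\xi)\ne0$ if and only if $\mathcal Z(\xi)=0$.*

*Proof.* Suppose that $\mathcal Z(\xi)\ne0$. A section of the dual of $\mathcal E_\xi$ is a sequence of columns with $\tilde y_{k-1}=G_k\tilde y_k$ and $\tilde y_{k+r}(px)=\xi\tilde y_k(x)$. The functions $\Psi_k^a\tilde y_k$, $0\le k\le r$, glue to one holomorphic function, so they have the same constant term. The second relation in (3.3) then gives $\mathcal Z(\xi)\,[x^{-n}](e_i\tilde y_r)=0$ for all $(i,n)$. Thus the dual bundle has no nonzero section. Since the degree is zero, Riemann–Roch gives $\mathcal H(\xi)=0$.

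Now suppose that $\mathcal Z(\xi)=0$ and $\mathcal H(\xi)=0$. We claim that
$$\operatorname{Tr}(O_r\mathcal V_r\cdots O_1\mathcal V_1\mathcal D)=0$$
for all monomials $O_k$ in the fermions. By conservation of charge, we may assume that there are $h$ factors $\psi$ and $h$ factors $\psi^*$. We use induction on $h$. The case $h=0$ is our assumption.

For $h>0$, remove one factor $\psi^*$. Insert $\psi_b^*$ immediately to the left of $\mathcal V_k$, or of $\mathcal D$ if $k=0$, and multiply by $(-1)$ raised to the number of fermions on its right. Form generating series $y_0,\dots,y_r$ in $b$ as in (3.2). By induction, the contractions of $\psi_b^*$ with the other fermions contribute nothing. The number $2h-1$ of these fermions is odd, so the derivation of (3.3) gives $y_k=y_{k-1}G_k$ and $y_0(x)=\xi y_r(px)$. Hence all $y_k$ vanish. The original trace is one of their coefficients up to sign, and the claim follows.

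Take every $O_k$ to be the projector onto the diagrams which agree with the vacuum at the levels $-M\le n<M$. This projector is a monomial in the fermions. As $M\to\infty$, the trace tends to the vacuum term $1$ by dominated convergence. This is a contradiction. $\square$

We write $\dot{\mathcal Z}=\xi\,\partial\mathcal Z/\partial\xi$.

**Theorem 3.2.** *The Riemann problem has a solution if and only if $\mathcal Z\not\equiv0$ and all zeros of $\mathcal Z$ are simple. In that case the following hold.*

(1) *The solution is unique up to permuting the rows and multiplying them by monomials $cx^n$, with the corresponding change of $X$. It can be chosen so that $\prod_lX_l=K$, and then*
$$\mathcal Z(\xi)=\mathcal T\prod_{l=1}^N\theta_p(\xi X_l),\tag{3.4}$$
*where $\mathcal T\ne0$ is independent of $\xi$.*

(2) *For every site $a=(i,n)$ and $0\le k\le r$,*
$$\Psi_k^a(x;X_l^{-1})=\dot{\mathcal Z}(X_l^{-1})\cdot[x^{-n}](Y_r^{-1})_{il}\cdot e_lY_k(x).\tag{3.5}$$
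*For each $l$, the scalar factor is nonzero for some $a$. Thus the rows of $Y_k$ are given by the series (3.2).*

*Proof.* Suppose that a solution exists. For $y\in\mathcal H(\xi)$, the vectors $y_kY_k^{-1}$ glue to a holomorphic function $h$ on $\mathbb C^\times$ with $\xi h(px)X=h(x)$. Comparing Laurent coefficients, we see that $\mathcal H(\xi)$ is spanned by $x^de_lY_k$ if $\xi X_lp^d=1$, and is zero if there is no such $(l,d)$. This proves uniqueness. By Proposition 3.1, the zero set of $\mathcal Z$ consists of $N$ distinct orbits of $p^{\mathbb Z}$. By (2.6) the zeros are simple, $\prod_lX_l\in Kp^{\mathbb Z}$, and (3.4) holds once $X_1$ is suitably chosen.

Conversely, let $X_l^{-1}$ represent $N$ simple zeros. The bundle $\mathcal E$ is semistable, since a subbundle of positive degree would give $\mathcal H(\xi)\ne0$ for all $\xi$. By Proposition 3.1, there are nonzero maps $\mathcal L_l\to\mathcal E$ from $N$ pairwise non-isomorphic line bundles of degree zero. Semistable bundles of degree zero form an abelian category in which the $\mathcal L_l$ are simple objects. Hence $\bigoplus_l\mathcal L_l\to\mathcal E$ is injective in this category, and it is an isomorphism because the ranks agree. The corresponding $N$ sections are the rows of a solution.

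To prove (2), put $h=\Psi_k^aY_k^{-1}$, which is independent of $k$. From (3.3) we obtain
$$h(x)=\xi h(px)X-\xi\mathcal Z(\xi)\,(px)^ne_iY_r(px)^{-1}X,$$
that is,
$$(\xi X_lp^d-1)\,[x^d]h_l=\xi X_lp^d\,\mathcal Z(\xi)\,[x^{d-n}](Y_r^{-1})_{il}.$$
As $\xi\to X_l^{-1}$, only the coefficient $[x^0]h_l$ survives, and its limit is the scalar in (3.5). This scalar cannot vanish for all $a$, as $Y_r^{-1}$ has no zero column. $\square$

We call $\mathcal T$ the tau function. Formula (3.4) is the difference analog of the factorization in [4, 5].

**Remark 3.3.** The condition of Theorem 3.2 holds outside a proper analytic subset of the parameter space, which is connected. To see that it holds somewhere, let all $\mathfrak q_k$ tend to zero. Then $\mathcal Z$ tends to the polynomial of degree $N$ formed by the terms with $n_{k,i}\in\{0,1\}$ and empty partitions. For $s_{k,i}=\varepsilon^i$, its coefficient of $\xi^c$ has exact order $\varepsilon^{rc(c+1)/2}$. Its roots are therefore nonzero and simple for small $\varepsilon$.

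**Remark 3.4.** The form (2.3) and the condition (2.2) are not very restrictive. Let $G(qx)=\mu U^{-1}G(x)U$ with $U$ diagonal. Suppose that the poles of $G$ are simple with residues of rank one, that the zeros of $\det G$ are simple and distinct from the poles, and that $G$ is regular with index zero on $|x|=R$. Pair the poles and zeros in $R<|x|<R/|q|$, and modify the bundle on $\mathbb C^\times/q^{\mathbb Z}$ defined by $U$ at one pair at a time. Whenever all these bundles are sums of line bundles of degree zero satisfying (2.1), we get $G=G_1\cdots G_r$. Then (2.2) holds with radii close to $R$.

### 3.2 Lax form

Let $(X,Y_k)$ solve the Riemann problem. By (3.1), each $Y_k$ continues meromorphically to $\mathbb C^\times$. Write $u_k=q^{-\sigma_k}$ and put $F_k(x)=Y_k(x)x^{\sigma_k}$.

Suppose that $|q|R_j>R_{j+1}$. We denote by $T_j$ the change of parameters
$$w_j\mapsto qw_j,\qquad R_j\mapsto|q|R_j,\qquad \alpha_j\mapsto\alpha_ju_{j-1}^{-1},\qquad \beta_j\mapsto\beta_ju_j,$$
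extended periodically. By (2.4), it leaves all the functions $G_k$ unchanged.

**Theorem 3.5.** *Assume that the points $w_k$, $k\in\mathbb Z$, are distinct.*

(1) *All $F_k$ are fundamental solutions of one system*
$$F(x)=A(x)F(qx),\qquad A(px)=\mu XA(x)X^{-1},\tag{3.6}$$
*with $q$-periodic connection matrices $F_{k-1}^{-1}F_k=x^{-\sigma_{k-1}}G_k\,x^{\sigma_k}$. The matrix $A$ is holomorphic except for at most simple poles at the $w_k$, with residues of rank at most one, and*
$$\det A(x)=\mathrm{const}\cdot\prod_{k=1}^r\frac{\theta_p(x/z_k)}{\theta_p(x/w_k)}.$$

(2) *Suppose that the problem transformed by $T_j$ has a solution $(X',Y_k')$ with $X_i'/X_l\notin p^{\mathbb Z}$ for all $i,l$. Then $Y_k'=B_jY_k$ for all $k$, where*
$$B_j(x)_{il}=\gamma_i\delta_l\,\kappa_p\big(x/(qw_j),\,X_l/X_i'\big)$$
*with constants $\gamma_i,\delta_l$. The transformed system satisfies $A'(x)B_j(qx)=B_j(x)A(x)$.*

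*Proof.* By (2.4), the matrix $A(x)=Y_k(x)u_kY_k(qx)^{-1}$ does not depend on $k$. Replacing $k$ by $k+r$ gives its quasi-periodicity. If $x\in\mathcal A_k$ and $qx\in\mathcal A_{k'}$ with $k'\ge k$, then
$$A(x)=Y_k(x)\,G_{k+1}(x)\cdots G_{k'}(x)\,u_{k'}\,Y_{k'}(qx)^{-1}.$$
The outer factors are regular at $x$. For $k<l\le k'$, we have $R_l\le|x|\le R_l/|q|$. In this annulus, the only pole of $G_l$ is $w_l$, and $\det G_l$ has divisor $z_l-w_l$. Conversely, if $x$ is $w_l$ or $z_l$, then $k<l\le k'$. This gives the poles of $A$ and the divisor of $\det A$. The multiplier $\mu^N$ then determines $\det A$ up to a constant.

For (2), the matrix $B_j=Y_k'Y_k^{-1}$ does not depend on $k$, and $B_j(px)=X'B_j(x)X^{-1}$. It is regular outside the annulus $|q|R_j\le|x|\le R_j$ and its images under $p^{\mathbb Z}$. In that annulus $B_j=Y'_{j-1}G_jY_j^{-1}$, so its only pole there is a simple pole at $qw_j$ with residue of rank one. The characterization of $\kappa_p$ gives its entries. The last identity follows from the definitions of $A$ and $A'$. $\square$

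Thus the Fourier series (2.5) and (3.2) solve the isomonodromic deformations $T_j$ of (3.6).

### 3.3 Transformations of the periods

From now on $r=1$, $w_1=1$, $u_1=u$, $\alpha_1=1$ and $\beta_1=g$. Then $z_1=\mu^N$, $\mathfrak q_1=p\mu^N$, and $Z$ is the instanton series of the $U(N)$ theory with adjoint matter. The connection matrix is the Ruijsenaars Lax matrix
$$L_q(x;u,g)_{ij}=\kappa_q\big(x,\,u_i/(\mu u_j)\big)\,g_j.$$
Put $\rho_-=\min(1,|\mu|^N)$ and $\rho_+=\max(1,|\mu|^N)$. We assume that
$$\max(|p|,|q|)\,\rho_+<\rho_-,\tag{3.7}$$
and take $R=R_1$ between the two sides.

We call $u$ *$q$-admissible* if (2.1) holds. We write
$$(u,g)\xrightarrow{\ p,q\ }(X,P)$$
if $u$ is $q$-admissible, $X$ is $p$-admissible, and there is a matrix $Y$, regular on $|pq|\rho_+<|x|<\rho_-$, such that
$$Y(px)\,L_q(x;u,g)=XY(x),\qquad L_p(x;X,P)^{\mathsf T}\,Y(qx)=Y(x)\,u.\tag{3.8}$$
This relation is the monodromy correspondence. Conjugating $L_q$ or $L_p$ by a constant diagonal matrix only rescales the columns or rows of $Y$. For $N=1$, the matrix $Y$ is a ratio of two elliptic gamma functions.

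Let $\mathcal Z_{i,n}(\xi)$ be the sum of those terms of $\mathcal Z(\xi)$ whose Maya diagram contains the site $(i,n)$.

**Theorem 3.6.** *Let $u$ be $q$-admissible and $X$ be $p$-admissible. Then $(u,g)\xrightarrow{p,q}(X,P)$ if and only if $\mathcal Z\not\equiv0$ and, for $l=1,\dots,N$,*
$$\mathcal Z(X_l^{-1})=0,\qquad P_l=\frac{1-\mu^{-1}}{\dot{\mathcal Z}(X_l^{-1})}\sum_{i=1}^N\sum_{n\in\mathbb Z}u_iq^{-n}\,\mathcal Z_{i,n}(X_l^{-1}).\tag{3.9}$$
*The sum over $n$ converges absolutely.*

*Proof.* For $Y=Y_1$, the Riemann problem says that $Y$ is regular on $|p|R\le|x|\le R$ and satisfies the first equation in (3.8). By Theorem 3.2, such a $Y$ exists exactly when $\mathcal Z\not\equiv0$ vanishes at all $X_l^{-1}$. The matrix $L_q$ is regular on $|q|\rho_+<|x|<\rho_-$. So this equation extends $Y$ regularly to $|pq|\rho_+<|x|<\rho_-$.

By Theorem 3.5 and the characterization of $\kappa_p$, we have $A(x)_{ji}=\gamma_i\delta_j\kappa_p(x,X_i/(\mu X_j))$. The constants are nonzero since $\det A\not\equiv0$. After rescaling the rows of $Y$, we get $A=L_p(x;X,P)^{\mathsf T}$, where $P$ is determined by
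$$A(x)_{ll}=P_l\,\kappa_p(x,\mu^{-1}).\tag{3.10}$$
The constant term of (3.10) on $|x|=R$ is $P_l/(1-\mu^{-1})$. On the other hand, $A(x)=Y(x)uY(qx)^{-1}$, and $Y$ is regular on $|q|R\le|x|\le R$ by (3.7). Hence the same constant term is the absolutely convergent sum
$$\sum_{i,n}u_iq^{-n}\,[x^n]Y_{li}\cdot[x^{-n}](Y^{-1})_{il}.$$
Finally, $\mathcal Z_{i,n}$ is the coefficient of $x^ne_i$ in $\Psi_1^{(i,n)}$. Therefore (3.5) gives (3.9). $\square$

If $|p|<|q|$, the summations in (3.9) can be interchanged by (2.10). The double sum is then the series (2.5) with the insertion of
$$\frac q{1-q}\sum_iu_iq^{-n_i}\big(1-(1-q)(1-q^{-1})\chi_{\lambda_i}\big),$$
which is the fundamental Wilson loop up to the constant $q/(1-q)$.

Transposing (3.8) gives the inverse map.

**Corollary 3.7.** *We have $(u,g)\xrightarrow{p,q}(X,P)$ if and only if $(X,P)\xrightarrow{q,p}(u,g)$. In particular, the exponents and the connection matrix of the system $F(x)=L_p(x;X,P)^{\mathsf T}F(qx)$ are given by (3.9) with $p$ and $q$ exchanged.*

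The proof of Theorem 3.6 also shows how to verify an arrow. It suffices to solve the Riemann problem for a diagonal conjugate of $L_q$, with admissible $X$, and to read off $P$ from (3.10). We use this in the next two theorems.

**Theorem 3.8.** *Suppose that $(u,g)\xrightarrow{p,q}(X,P)$ and $(u,g/u)\xrightarrow{pq,\,q}(X',P')$. Then*
$$(X,\,P/X)\xrightarrow{\ pq,\,p\ }(1/X',\,X'P').\tag{3.11}$$

*Proof.* Let $G=L_q(x;u,g)$, $A=L_p(x;X,P)^{\mathsf T}$ and $A'=L_{pq}(x;X',P')^{\mathsf T}$. Let $Y$ and $Y'$ be the two solutions, where we use the conjugate $u^{-1}G$ of $L_q(x;u,g/u)$ for $Y'$. Then
$$Y(x)=X^{-1}A(px)Y(pqx)\,u^{-1}G(x),\qquad Y'(x)=X'^{-1}Y'(pqx)\,u^{-1}G(x).$$
Hence $B=Y'Y^{-1}$ satisfies
$$A'(x)B(qx)=B(x)A(x),\qquad B(pqx)=X'B(x)X^{-1}A(px).\tag{3.12}$$
Replacing $x$ by $x/p$ in the second relation and eliminating $B(qx)$, we obtain
$$B(x/p)=X'^{-1}A'(x)^{-1}B(x)X.\tag{3.13}$$

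Both $B$ and $A'$ are regular on $|pq|\rho_+<|x|<\rho_-$. So $B(x/p)$ is regular on this annulus by (3.13), and also on its image under multiplication by $p$. The two annuli overlap by (3.7). Thus $Y''(x)=(B(x/p)^{\mathsf T})^{-1}$ is regular on $|p^2q|\rho_+<|x|<\rho_-$. By (3.12) and (3.13),
$$Y''(pqx)\,A(x)^{\mathsf T}X^{-1}=X'^{-1}Y''(x),\qquad X'A'(x)^{\mathsf T}\,Y''(px)=Y''(x)X.$$
Here $A^{\mathsf T}X^{-1}=L_p(x;X,P/X)$, and the diagonal entries of $X'A'^{\mathsf T}$ are $X_l'P_l'\,\kappa_{pq}(x,\mu^{-1})$. This proves (3.11). $\square$

The gauge transformation (3.12) takes a system with period $p$ to one with period $pq$, so it is a transformation of the kind introduced in [14]. Relation (3.11) expresses it in terms of $(X,P)$ alone, as a non-autonomous discrete-time evolution of the Ruijsenaars variables. Wherever the arrows are defined, its solution is
$$(u,\,g/u^n)\xrightarrow{\ pq^n,\,q\ }\big(X(n),P(n)\big),\qquad n=0,1,2,\dots,$$
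and Corollary 3.7 recovers the constants $(u,g)$ from the initial values.

For the modular relation, put $\mathbf e(\zeta)=e^{2\pi i\zeta}$. We label an arrow by $\tau,\omega;m$ when $p=\mathbf e(\tau)$, $q=\mathbf e(\omega)$ and $\mu=\mathbf e(m)$.

**Theorem 3.9.** *Let $\tau$, $\omega$ and $\tau/\omega$ have positive imaginary parts, and let $|m|$ be sufficiently small, depending only on $\tau,\omega,N$. Suppose that $a,b,b'\in\mathbb C^N$ satisfy*
$$\big(\mathbf e(a),g\big)\xrightarrow{\tau,\,\omega;\,m}\big(\mathbf e(b),P\big),\qquad 
\Big(\mathbf e\big(\tfrac a\omega\big),\ \tfrac g\omega\,\mathbf e\big(\tfrac{\tau a}\omega\big)\Big)\xrightarrow{\frac\tau\omega,\,-\frac1\omega;\,\frac m\omega}\big(\mathbf e(b'),P'\big).$$
*Then*
$$\Big(\mathbf e\big(-\tfrac b\tau\big),\ \tfrac P\tau\,\mathbf e\big(\tfrac{\omega b}\tau\big)\Big)\xrightarrow{-\frac\omega\tau,\,-\frac1\tau;\,\frac m\tau}
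\Big(\mathbf e\big(\tfrac{\omega b'}\tau+\tfrac{m(\omega-\tau)}{2\tau}\big),\ \tfrac{\omega P'}\tau\,\mathbf e\big(-\tfrac{b'}\tau+\tfrac{m(1+\tau-2\omega)}{2\omega\tau}\big)\Big).$$

*Proof.* We regard all matrices as functions of $\zeta$, where $x=\mathbf e(\zeta)$. Comparing multipliers and residues gives
$$\kappa_{\mathbf e(\omega)}\big(\mathbf e(\zeta),\mathbf e(y)\big)=\omega^{-1}\mathbf e(-\zeta y/\omega)\,\kappa_{\mathbf e(-1/\omega)}\big(\mathbf e(\zeta/\omega),\mathbf e(y/\omega)\big).$$
Hence the Lax matrix $G$ of $(\mathbf e(a),g)$ satisfies
$$G(\zeta)=\mathbf e(m\zeta/\omega)\,\mathbf e(-\zeta a/\omega)\,G^\sharp(\zeta/\omega)\,\mathbf e(\zeta a/\omega),\tag{3.14}$$
where $G^\sharp$ is the Lax matrix of $(\mathbf e(a/\omega),g/\omega)$ with nome $\mathbf e(-1/\omega)$ and mass $m/\omega$.

Let $(Y,A)$ and $(Y',A')$ belong to the two given arrows, where we use the conjugate $\mathbf e(\tau a/\omega)G^\sharp$ in the second one. The transpose of (3.14), applied to $A^{\mathsf T}$ and $A'^{\mathsf T}$, defines $A^\sharp$ and $A'^\sharp$:
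$$A(\zeta)=\mathbf e\big(\tfrac{m\zeta}\tau\big)\mathbf e\big(\tfrac{\zeta b}\tau\big)A^\sharp\big(\tfrac\zeta\tau\big)\mathbf e\big(-\tfrac{\zeta b}\tau\big),\qquad 
A'\big(\tfrac\zeta\omega\big)=\mathbf e\big(\tfrac{m\zeta}{\omega\tau}\big)\mathbf e\big(\tfrac{\zeta b'}\tau\big)A'^\sharp\big(\tfrac\zeta\tau\big)\mathbf e\big(-\tfrac{\zeta b'}\tau\big).$$
Both have mass $m/\tau$. The matrix $A^\sharp$ is a diagonal conjugate of the Lax matrix of $(\mathbf e(-b/\tau),P/\tau)$ with nome $\mathbf e(-1/\tau)$. The matrix $A'^\sharp$ has nome $\mathbf e(-\omega/\tau)$, and its diagonal coefficients, in the sense of (3.10), are $\omega P'/\tau$.

Put
$$B(\zeta)=\mathbf e\Big(-\frac{m\zeta(\zeta-\tau)}{2\omega\tau}\Big)\,Y'(\zeta/\omega)\,\mathbf e(\zeta a/\omega)\,Y(\zeta)^{-1},\qquad 
c_1=\mathbf e\Big(\frac{m(\tau-\omega)}{2\tau}\Big),\qquad c_2=\mathbf e\Big(-\frac{m(1+\tau)}{2\omega\tau}\Big).$$
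Equations (3.8) and (3.14) give
$$B(\zeta+\tau)=\mathbf e(b')B(\zeta)\mathbf e(-b),\qquad B(\zeta+\omega)=c_1\,\mathbf e\big(-\tfrac{m\zeta}\tau\big)B(\zeta)A(\zeta),\qquad B(\zeta-1)=c_2\,\mathbf e\big(\tfrac{m\zeta}{\omega\tau}\big)A'\big(\tfrac\zeta\omega\big)^{-1}B(\zeta).$$
Define $Y''(\eta)=\mathbf e(-\zeta b'/\tau)B(\zeta)\mathbf e(\zeta b/\tau)$, where $\zeta=\tau\eta+\omega$. Then $Y''$ has period $1$, and
$$Y''\big(\eta-\tfrac\omega\tau\big)\,A^\sharp(\eta)\,\mathbf e\big(\tfrac{\omega b}\tau\big)=c_1^{-1}\mathbf e\big(\tfrac{\omega b'}\tau\big)Y''(\eta),\qquad 
c_2^{-1}A'^\sharp\big(\eta+\tfrac\omega\tau\big)\,\mathbf e\big(-\tfrac{b'}\tau\big)\,Y''\big(\eta-\tfrac1\tau\big)=Y''(\eta)\,\mathbf e\big(-\tfrac b\tau\big).$$
The shift by $\omega/\tau$ multiplies the diagonal of $A'^\sharp$ by $\mathbf e(-m/\tau)$. So these are the equations of the asserted arrow. Admissibility is inherited from $b$ and $b'$, since it depends only on the period lattices.

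It remains to check regularity. Use real coordinates $(s,t)$ with $\zeta=s\omega-t$. Then $\tau$ has coordinates $(s_0,t_0)$ with $s_0,t_0>0$. The regularity of $Y$ and $Y'$ shows that $B$ is regular in the rectangle
$$\varepsilon<s<s_0+1-\varepsilon,\qquad \varepsilon<t<t_0+1-\varepsilon,$$
where $\varepsilon=O(|m|)$. Take $R=|\mathbf e(-1/(2\tau))|$ for the third Riemann problem. Its annulus corresponds to the lines in the direction $\tau$ through the points $(s,1/2)$, $0\le s\le1$. For small $\varepsilon$, each of these lines meets the rectangle in a segment longer than $|\tau|$. The quasi-periodicity of $B$ under $\tau$ then gives regularity on the whole line. $\square$

**Remark 3.10.** For $N=1$, the matrix identities behind Theorems 3.8 and 3.9 reduce to the two three-term relations of the elliptic gamma function due to Felder and Varchenko [8], applied to a ratio of two such functions. For general $N$, all three arrows in Theorem 3.9 are computed by (3.9). The theorem therefore relates $\mathcal N=1^*$ Nekrasov functions at three modular images of the parameters, a pattern which also occurs in the factorization of 5d partition functions proposed in [15].

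**Remark 3.11.** We have assumed index zero, in the form (2.2), and we have proved Theorem 3.9 only for small $m$. We have not treated bundles of nonzero degree, or the limit $q\to1$, in which we expect (3.11) to become the non-autonomous elliptic Calogero–Moser system of [4, 5].
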